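\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The Critical Cell Size and Amplitude\\ for Quenching by Cellular Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reaction-diffusion equation of ignition type in a strong cellular flow, and find the exact cell size $l_*$ at which the flow loses the ability to put out flames. If $l\ge l_*$, one hot column of cells ignites the whole strip at every large amplitude. If $l<l_*$, every compactly supported flame can be quenched, and the amplitude needed for a flame of size $L_0$ is of exact order $L_0^4$. Under a mild monotonicity condition near the ignition temperature, this amplitude is asymptotic to a constant multiple of $L_0^4$. The constant is determined by a reaction-diffusion problem on a comb, and it blows up as $l$ approaches $l_*$. Earlier results gave upper bounds on the amplitude for sufficiently small cells.
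\end{abstract}

\section{Introduction}

A diffusing substance spreads faster when the fluid that carries it is stirred. Over long times this effect is summarized by the effective diffusivity \cite{MK}. In a reacting fluid long times may not be available. A strong flow can accelerate a flame, but it can also put the flame out by cooling it below the ignition temperature, and this cooling has to compete with the reaction as it happens. This paper is about the second effect, known as quenching, in a cellular flow. We determine for which cell sizes it occurs and how strong the flow must be.

The temperature $T\in[0,1]$ solves
\begin{equation}\label{main}
T_t+Au\cdot\nabla T=\Delta T+Mf(T),\qquad T(0,\cdot)=T_0,
\end{equation}
for $x\in\R$, with period $2\pi l$ in $y$. Here $A>0$ is the flow amplitude, $M>0$, and
\begin{equation}\label{flow}
u=(\partial_yh_l,-\partial_xh_l),\qquad h_l(x,y)=l\sin\frac xl\,\sin\frac yl .
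\end{equation}
The function $f$ is Lipschitz, and for some $\theta_0\in(0,1)$ it is positive on $(\theta_0,1)$ and zero elsewhere. We say that $T_0$ is \emph{quenched} if $T\to0$ uniformly as $t\to\infty$, and that it \emph{ignites} if $T\to1$ locally uniformly. Let $A_0(L_0)$ be the infimum of those $A'$ for which all data supported in $|x|\le L_0$ are quenched whenever $A\ge A'$. The flow is \emph{quenching} if $A_0(L_0)<\infty$ for all $L_0$.

Without a flow, Kanel \cite{Kanel} proved that a short hot interval is quenched and a long one ignites. Zlato\v s \cite{Z06} showed that a single length separates the two cases if $f$ is nondecreasing near $\theta_0$; see also \cite{DM,MZ}. Quenching by shear flows was studied in \cite{CKR}, and Kiselev and Zlato\v s \cite{KZ} found the critical length of a plateau in the shear profile beyond which it fails.

For the flow (\ref{flow}), Fannjiang, Kiselev and Ryzhik \cite{FKR} proved that sufficiently large cells are not quenching, and that $A_0(L_0)\le CL_0^4\ln L_0$ for sufficiently small cells. They expected the order $L_0^4$, in agreement with the numerical study \cite{VCKRR}. Zlato\v s \cite[Theorem 1.4]{Z11} removed the logarithm for a class of symmetric cellular flows that includes (\ref{flow}), again when $Ml^2$ is small enough. These results leave open an interval of cell sizes, and they do not give the asymptotics of $A_0(L_0)$. We address both questions for the flow (\ref{flow}).

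The critical size comes from an ordinary differential equation. Let $h=\sin x\sin y$ on the cell $\cC=(0,\pi)^2$, and for $0<s<1$ set
\[
\tau(s)=\frac1{\pi^2}\oint_{h=s}\frac{d\sigma}{|\nabla h|},\qquad
p(s)=\frac1{\pi^2}\oint_{h=s}|\nabla h|\,d\sigma,\qquad
\cB\phi=\frac{(p\phi')'}{\tau},
\]
where $\sigma$ is arclength. Thus $\cB$ is the Laplacian averaged over streamlines \cite{FW}. It is always taken with the condition $p\phi'\to0$ at the center of the cell, $s=1$. Let $\mu_*$ be the least $\mu$ for which the problem
\begin{equation}\label{cell}
-\cB\Phi=\mu f(\Phi),\qquad \Phi(0)=0,\qquad 0\le\Phi\le1,
\end{equation}
has a nonzero solution, and put $l_*=\sqrt{\mu_*/M}$. Lemma \ref{lem-mu} shows that $\mu_*$ exists, and that $l_*\ge\sqrt{2/M}$ under the normalization $f(T)\le T$ of \cite{FKR}.

\begin{theorem}\label{thm1}
There is $A_1$, depending only on $f$, such that if $l\ge l_*$ and $Al\ge A_1$, then every $T_0$ that equals one for $0\le x\le\pi l$ ignites. In particular, the flow is not quenching when $l\ge l_*$.
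\end{theorem}

For smaller cells the relevant object is a problem on a comb. Let $D_A$ be the effective diffusivity of the flow $Au$ with $l=1$; its definition is recalled in (\ref{DA}). The scaling $D_A\sim\sqrt A$ goes back to \cite{Childress,FP}. We use Koralov's theorem \cite{Koralov}, which states that the limit
\begin{equation}\label{kappa}
\kappa=\lim_{A\to\infty}A^{-1/2}D_A
\end{equation}
exists and is positive and finite. With $\mu=Ml^2$, let $U^\lambda(t,X,s)$ solve
\begin{equation}\label{comb}
\begin{cases}
U_t=\cB U+\mu f(U),& X\in\R,\ 0<s<1,\\
\kappa U_{XX}+p(0)U_s=0,& X\in\R,\ s=0,
\end{cases}
\end{equation}
with the initial data $\one_{\{|X|\le\lambda\}}$. Each tooth $\{X\}\times(0,1)$ represents the interior of a cell, and the line $s=0$ represents the network of separatrices. We say that $U$ \emph{dies} if $\sup U(t)<\theta_0$ for some $t$. We say that it \emph{spreads} if, for some $t_n\to\infty$, we have $U(t_n)\to1$ uniformly on every set $\{|X|\le R\}$. Define
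\[
\lambda_-=\sup\{\lambda:U^\lambda\text{ dies}\},\qquad
\lambda_+=\inf\{\lambda:U^\lambda\text{ spreads}\}.
\]
These numbers depend only on $f$ and $Ml^2$.

\begin{theorem}\label{thm2}
Let $l<l_*$. Then $0<\lambda_-\le\lambda_+<\infty$, and for each $\lambda>0$ the following holds when $A$ is large enough.

{\rm(i)} If $\lambda<\lambda_-$, every $T_0$ supported in $|x|\le\lambda l(Al)^{1/4}$ is quenched.

{\rm(ii)} If $\lambda>\lambda_+$, every $T_0$ that equals one for $|x|\le\lambda l(Al)^{1/4}$ ignites.

\noindent Hence the flow is quenching, and all limit points of $l^5A_0(L_0)/L_0^4$ as $L_0\to\infty$ lie in $[\lambda_+^{-4},\lambda_-^{-4}]$. If, in addition,
\begin{equation}\label{H}
f(T)/T\ \text{ is nondecreasing on $[\theta_0,\theta_0+\delta_0]$ for some $\delta_0>0$},
\end{equation}
then $\lambda_-=\lambda_+=:\lambda_*$, and
\[
\lim_{L_0\to\infty}\frac{A_0(L_0)}{L_0^4}=\frac1{\lambda_*^4\,l^5}.
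\]
\end{theorem}

Thus, for every ignition nonlinearity, the flow is quenching if and only if $l<l_*$, and then $A_0(L_0)$ is of order exactly $L_0^4$. Condition (\ref{H}) holds if $f$ is convex near $\theta_0$. It also holds if $f=(T-\theta_0)_+^qg(T)$ with $q\ge1$, $g$ Lipschitz and $g(\theta_0)>0$. It is slightly stronger than the monotonicity assumed in \cite{Z06} in the absence of a flow. We have not been able to prove that $\lambda_-=\lambda_+$ without it.

Our last result describes the constant at the two ends of the range.

\begin{theorem}\label{thm3}
We have $\lambda_+\to0$ as $\mu\uparrow\mu_*$. If (\ref{H}) holds, then $\lambda_*\sqrt{\mu/\kappa}\to L_*$ as $\mu\downarrow0$, where $L_*$ is the threshold value of $L$ for the equation $v_t=v_{xx}+f(v)$ with the data $\one_{[-L,L]}$.
\end{theorem}

Homogenization predicts the critical half-width $L_*\sqrt{D_{Al}/M}$ for the flame. By Theorem \ref{thm3}, this is asymptotically correct for small cells, while it is off by an unbounded factor near $l_*$.

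The picture of cells as traps along a fast conducting network appears in \cite{YPP}. For a passive tracer, the transition at $A\approx L^4$ was studied in \cite{IKNR}. Hairer, Koralov and Pajor-Gyulai \cite{HKP} proved that on this scale the tracer converges to a Brownian motion run by a local time; see also \cite{HIKNP}. This is the process behind the linear part of (\ref{comb}). We need convergence in a norm that also records the position inside the cells, and we derive it from (\ref{kappa}) by energy estimates. An averaged semilinear problem like (\ref{cell}) was used for the explosion threshold in a single cell in \cite{BKNR}.

Three difficulties remain once the linear limit is known. First, the limit holds in mean square, so it does not see a few exceptional cells, and one burning cell could restart the flame. We control all cells at once by comparing translates of solutions. Second, the comb lacks the parabolic scaling on which the threshold argument of \cite{Z06} relies. Third, the case $l=l_*$ is decided by a correction of size $A^{-1/2}$ that disappears in the limit.

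Section \ref{sec-large} contains the estimates along streamlines and the proof of Theorem \ref{thm1}. In Section \ref{sec-small} we derive the comb problem, study its long time behavior, and prove Theorems \ref{thm2} and \ref{thm3}.

\section{Absence of quenching by critical and larger cells}\label{sec-large}

We prove Theorem \ref{thm1} by placing a stationary sub-solution under the initial data. The natural candidate is $\Phi(h)$. However, it solves the equation only on average over each streamline, and at $\mu=\mu_*$ there is no spare reaction to absorb the error. We show that this error is of order $A^{-1}$ up to logarithms, while the heat that collects on the separatrices raises the temperature by a multiple of $A^{-1/2}$.

For the rest of the paper we measure length in units of $l$ and time in units of $l^2$, and write $A$ for $Al$. Then (\ref{main}) becomes
\begin{equation}\label{scaled}
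T_t=\cL T+\mu f(T),\qquad \cL=\Delta-Au\cdot\nabla,\qquad u=(h_y,-h_x),
\end{equation}
on $D=\R\times(\R/2\pi\mathbb Z)$. The operator $\cL$ commutes with reflections in the lines $x=k\pi$ and $y=k\pi$. We assume that $A\ge2$. The constants $C,c>0$ do not depend on $A$, and $\|\cdot\|$ is the $L^2$ norm. We set
\[
K=\mu\operatorname{Lip}f,\qquad N(T)=KT+\mu f(T),\qquad F(T)=\int_0^Tf,
\]
so that $N$ is nondecreasing and $2K$-Lipschitz.

Let $\psi$ solve $\cL\psi=0$ in $\cC$, with $\psi=x$ on the vertical sides and $\psi_y=0$ on the horizontal sides. Then $0\le\psi\le\pi$ in $\cC$. By reflection, $\psi$ extends to a solution on $D$ such that $\psi-x$ is periodic and $|\psi-x|\le\pi$. Thus $\psi-x$ is the corrector of homogenization theory, and
\begin{equation}\label{DA}
D_A=\pi^{-2}\int_\cC|\nabla\psi|^2 .
\end{equation}

\subsection{Variation of temperature on streamlines}

We identify a function $\phi(s)$ with the function $\phi(h)$ on $\cC$. Let $\cV$ be the space of those $\phi$ that belong to $H^1(\cC)$. The measure $dm=\tau\,ds$ is a probability measure, and
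\[
\int_\cC\phi=\pi^2\int_0^1\phi\,dm,\qquad \int_\cC|\nabla\phi|^2=\pi^2\int_0^1p\,\phi'^2\,ds.
\]
The period of the streamline $\{h=s\}$ is $\pi^2\tau(s)$. It equals four times the complete elliptic integral of the first kind with modulus $\sqrt{1-s^2}$, so $c\le\tau(s)\le C\ln(e/s)$. We have
\[
\Delta h=-2h,\qquad 2h(1-h)\le|\nabla h|^2\le2(1-h^2).
\]
The first identity gives $p(s)=2\int_s^1r\,dm(r)$, and a direct computation gives $p(0)=8/\pi^2$. Consequently $\cB\phi=(p/\tau)\phi''-2s\phi'$ and $p(s)\ge c\,m([s,1])$. By Hardy's inequality,
\begin{equation}\label{hardy}
\phi'(s)=-\frac1{p(s)}\int_s^1\cB\phi\,dm,\qquad
\|\phi'\|_{L^q(m)}\le C\|\cB\phi\|_{L^q(m)}\quad(q=2,\infty).
\end{equation}
For $v\in H^1(\cC)$ define
\[
\tilde v(s)=\frac1{\pi^2p(s)}\oint_{h=s}v|\nabla h|\,d\sigma,\qquad
\|v\|_*=\|v\|_{H^1(\cC)}+A^{1/2}\|u\cdot\nabla v\|_{L^2(\cC)}.
\]
In particular, $\tilde v(0)$ is an average of $v$ over $\partial\cC$.

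\begin{lemma}\label{lem-stream}
For $v\in H^1(\cC)$ we have
\begin{align}
|\tilde v(s)-\tilde v(0)|&\le C\,m([0,s])^{1/2}\|v\|_{H^1}\qquad(0\le s\le1/2),\label{holder}\\
\|v-\tilde v\|&\le CA^{-1/2}\ln A\,\|v\|_*.\label{osc}
\end{align}
If $\phi\in\cV$ and $\cB\phi\in L^2(m)$, then
\begin{equation}\label{parts}
\int_\cC\nabla\phi\cdot\nabla v=-\int_\cC v\,\cB\phi-8\phi'(0)\tilde v(0)+\int_\cC(\cB\phi+2h\phi')(v-\tilde v).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth. By the divergence theorem,
\begin{equation}\label{div}
\pi^2p(s)\tilde v(s)=\int_{h>s}(2hv-\nabla v\cdot\nabla h).
\end{equation}
Since $|p(s)-p(0)|\le2m([0,s])$, the Cauchy--Schwarz inequality gives (\ref{holder}).

Parametrize $\{h=s\}$ by the time $t$ of the flow $u$, so that the area element is $dt\,ds$. The oscillation of $v$ on this curve is at most $\oint|u\cdot\nabla v|\,dt$. Therefore
\[
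\oint|v-\tilde v|^2dt\le(\pi^2\tau(s))^2\oint|u\cdot\nabla v|^2dt,
\]
and the $L^2$ norm of $v-\tilde v$ on $\{h>A^{-5}\}$ is at most $C\ln A\,\|u\cdot\nabla v\|$. On $\{h<A^{-5}\}$ it is at most $CA^{-1}\|v\|_{H^1}$, by (\ref{holder}) and the embedding $H^1\subset L^4$. This proves (\ref{osc}).

Differentiating (\ref{div}) and using $p'=-2s\tau$, we find
\[
\oint_{h=s}\nabla v\cdot\nabla h\,dt=\pi^2p\,\tilde v'+2s\oint_{h=s}(v-\tilde v)\,dt .
\]
We multiply by $\phi'(s)$, integrate in $s$, and integrate the first term on the right by parts. The result is (\ref{parts}).
\end{proof}

The next estimate is the stationary form of one in \cite[Lemma 3.3]{FKR}.

\begin{lemma}\label{lem-flow}
Let $\nabla v$ belong to $H^1$ on $D$ or on the torus $\IT^2=(\R/2\pi\mathbb Z)^2$, and let $g=\Delta v\pm Au\cdot\nabla v$. Then
\[
A^{1/2}\|u\cdot\nabla v\|\le C\|\nabla v\|+A^{-1/2}\|g\|.
\]
\end{lemma}

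\begin{proof}
Since $\nabla\cdot u=0$, we have $\int\Delta v\,(u\cdot\nabla v)=-\int\nabla v\cdot(\nabla u)\nabla v$. Multiplying the equation by $u\cdot\nabla v$ gives $A\|u\cdot\nabla v\|^2\le\|g\|\,\|u\cdot\nabla v\|+C\|\nabla v\|^2$.
\end{proof}

By odd reflection, the lemma also applies to the Dirichlet problem in $\cC$.

\subsection{The cell problem at the critical size}

\begin{lemma}\label{lem-mu}
The set of $\mu>0$ for which (\ref{cell}) has a nonzero solution has a least element $\mu_*$, and $\mu_*\sup_{T>0}(f(T)/T)\ge2$.
\end{lemma}

\begin{proof}
For large $\mu$, the functional $\frac12\int p\phi'^2ds-\mu\int F(\phi)\,dm$ takes negative values on $\{\phi\in\cV:\phi(0)=0\}$. A minimizer, truncated to $[0,1]$, is a nonzero solution. By (\ref{hardy}), nonzero solutions are nondecreasing, satisfy $\Phi(1)>\theta_0$, and are uniformly Lipschitz for bounded $\mu$. Hence the set is closed. Testing (\ref{cell}) with the function $s$, for which $\cB s=-2s$, gives $2\int s\Phi\,dm=\mu\int sf(\Phi)\,dm$. The lower bound follows.
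\end{proof}

For the rest of this section, $\mu=\mu_*$ and $\Phi$ is a nonzero solution of (\ref{cell}). Choose $s_1\in(0,1)$ with $\Phi(s_1)=\theta_0$, and set
\[
\Omega=\{h>s_1\}\subset\cC,\qquad H=-\cL+K\one_\Omega,\qquad g=\one_\Omega N(\Phi).
\]
Let $G_0$ be the inverse of $H$ in $\cC$ with zero Dirichlet conditions. Let $G$ be its inverse with zero Dirichlet conditions on the vertical sides and zero Neumann conditions on the horizontal sides. Both operators preserve positivity. We first estimate the error of averaging.

\begin{lemma}\label{lem-error}
We have $\|G_0g-\Phi\|\le CA^{-1}\ln^2A$.
\end{lemma}

\begin{proof}
The function $v=G_0g-\Phi$ vanishes on $\partial\cC$ and solves
\[
Hv=r,\qquad r=\Delta\Phi-\cB\Phi=\Phi''(h)\big(|\nabla h|^2-p/\tau\big).
\]
By (\ref{hardy}), $(p/\tau)\Phi''$ is bounded. Since $|\nabla h|^2\le Cp(h)$, we get $|r|\le C\tau(h)$, so $r\in L^2$. Moreover, $p/\tau$ is the time average of $|\nabla h|^2$ over a streamline, so $r$ is orthogonal to all functions of $h$.

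Let $n=\|v-\tilde v\|$. The energy identity gives $\|v\|_{H^1}\le C$ and
\[
\|\nabla v\|^2\le\int rv=\int r(v-\tilde v)\le Cn.
\]
Lemma \ref{lem-flow} then gives $\|v\|_*\le C(n^{1/2}+A^{-1/2})$. Inserting this in (\ref{osc}), we obtain $n\le CA^{-1}\ln^2A$.

To estimate $\tilde v$, solve $(-\cB+K\one_\Omega)\phi=\tilde v$ with $\phi(0)=0$. Then $\|\cB\phi\|\le C\|\tilde v\|$. Test $Hv=r$ with $\phi$. The drift term and the right side vanish, so (\ref{parts}) and (\ref{hardy}) give $|\int v\tilde v|\le Cn\|\tilde v\|$. Hence $\|\tilde v\|\le Cn$.
\end{proof}

Insulating the horizontal sides produces a gain that is larger than this error.

\begin{lemma}\label{lem-gain}
There are $\gamma>0$ and functions $\rho_A\ge0$ with $\|\rho_A\|=o(A^{-1/2})$ such that, for large $A$,
\[
Gg\ge\Phi+\gamma A^{-1/2}-\rho_A\quad\text{in }\cC.
\]
\end{lemma}

\begin{proof}
Let $\phi(s)=-\ln(1-s)$ for $s\le s_1$, and continue $\phi$ linearly as a $C^1$ function. Since $|\nabla h|^2\ge2h(1-h)$, we have $H\phi\le0$ outside $\Omega$. In $\Omega$ we have $H\phi\le C$ and $g\ge K\theta_0$. Hence $Gg\ge G_0g\ge c\phi\ge ch$.

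Next, let $y_0=\frac12A^{-1/2}$ and $k(y)=y_0+y^2/y_0$. The rectangle $(0,\pi)\times(0,y_0)$ does not meet $\Omega$ when $A$ is large. In this rectangle
\[
\begin{split}
-\cL(k\sin x)&=\big[k-k''+A\cos x\,(k\cos y-k'\sin y)\big]\sin x\\
&\le\Big[2y_0-\frac2{y_0}+4Ay_0\Big]\sin x\le0 .
\end{split}
\]
Also $k'(0)=0$, and $k\sin x\le4h$ at $y=y_0$. The maximum principle gives $Gg\ge ck\sin x$ in the rectangle. In particular, $Gg\ge cA^{-1/2}\sin x$ at $y=0$. Therefore
\begin{equation}\label{gain}
Gg\ge G_0g+cA^{-1/2}z_A,
\end{equation}
where $Hz_A=0$ in $\cC$, $z_A=\sin x$ at $y=0$, and $z_A=0$ on the other sides.

We have $0\le z_A\le1$. Test the equation for $z_A$ with $\eta(h)^2z_A$, where $\eta$ vanishes near $0$. The drift term drops out, so $z_A$ is bounded in $H^1_{\rm loc}(\cC)$ and precompact in $L^2(\cC)$. Let $z$ be a limit point as $A\to\infty$. Dividing the equation by $A$ gives $u\cdot\nabla z=0$, so $z$ is a function of $h$. Testing with functions of $h$ gives $\cB z=K\one_\Omega z$. By (\ref{hardy}), $z=z(1)\zeta$, where $\zeta\ge1$ is the unique bounded solution of the Volterra equation
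\[
\zeta(s)=1+\int_s^1\frac1{p(r)}\Big(\int_r^1K\one_\Omega\,\zeta\,dm\Big)dr .
\]
Green's formula for the pair $h$, $z_A$ reads
\[
\int_\cC(2+K\one_\Omega)hz_A=\int_0^\pi\sin^2x\,dx .
\]
This determines $z(1)$ and shows that it is positive. Thus $z_A$ converges in $L^2$ to a function with a positive lower bound. The claim follows from (\ref{gain}) and Lemma \ref{lem-error}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Solutions increase with $\mu$, so it is enough to treat $\mu=\mu_*$. Define $w_0=1$ and $w_{n+1}=G(\one_\Omega N(w_n))$. Since $w_1\le1$ and $N$ is nondecreasing, $w_n$ decreases to a function $w$ with values in $[0,1]$. It satisfies $-\cL w=\mu\one_\Omega f(w)$ and the boundary conditions of $G$.

The operator $G$ is bounded from $L^2$ to $L^\infty$ uniformly in $A$. This follows from Stampacchia's truncation argument, because the drift term vanishes when tested against a truncation of the solution. Let $d_n=\|(\Phi-w_n)_+\|$. Since $N(w_n)\ge N(\Phi)-2K(\Phi-w_n)_+$, Lemma \ref{lem-gain} gives
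\[
w_{n+1}\ge Gg-C_1d_n\ge\Phi+\gamma A^{-1/2}-C_1d_n-\rho_A .
\]
Take $A$ so large that $C_1\|\rho_A\|\le\gamma A^{-1/2}$. Then $d_n\le\|\rho_A\|$ implies $d_{n+1}\le\|\rho_A\|$. As $d_0=0$, we conclude that $\|(\Phi-w)_+\|\le\|\rho_A\|$. Hence $\sup w>\theta_0$ for large $A$.

Extend $w$ evenly in $y$, and by zero outside $0<x<\pi$. This gives a stationary sub-solution of (\ref{scaled}) that lies below $T_0$. The solution that starts from $w$ stays below $T$ and increases, locally uniformly, to a stationary solution $\Psi$ with $w\le\Psi\le1$. For $\delta>0$, the function $\Psi+\delta|\psi|$ is a super-solution for $-\cL$ on each side of $\{x=0\}$, and it tends to infinity with $|x|$. So its minimum is attained at $x=0$. Letting $\delta\to0$, we see that $\Psi$ attains its minimum. By the strong maximum principle $\Psi$ is constant. This constant is a zero of $f$ larger than $\theta_0$, so $\Psi\equiv1$. \hfill$\Box$

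\section{Quenching by subcritical cells}\label{sec-small}

The proof of Theorem \ref{thm2} has three parts. We first show that (\ref{scaled}) converges to (\ref{comb}) on bounded time intervals, with $X=\eps x$ and
\[
\eps=A^{-1/4}.
\]
We then decide which solutions on the comb die and which spread. Finally, we transfer both conclusions back to (\ref{scaled}), pointwise and for all times.

\subsection{The Nash inequality and comparison estimates}

Write $P^A_t=e^{t\cL}$. The following consequence of the Nash inequality is contained in \cite[Lemmas 3.1 and 3.2]{FKR}.

\begin{lemma}\label{lem-nash}
For $t\ge1$ and $\rho\ge0$ we have $\|P^A_t\rho\|_\infty\le Ct^{-1/2}\|\rho\|_{L^1(D)}$. If $\rho$ is $2\pi$-periodic in both variables, then $\|P^A_t\rho\|_\infty\le C\|\rho\|_{L^2(\IT^2)}$.
\end{lemma}

Let $P_t$ be any Markov semigroup, and let $T^1,T^2$ be bounded solutions of
\begin{equation}\label{duhamel}
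T(t)=P_tT(0)+\mu\int_0^tP_{t-r}f(T(r))\,dr .
\end{equation}
Rewriting this equation with $e^{-Kt}P_t$ in place of $P_t$ and $N$ in place of $\mu f$, we obtain
\begin{align}
(T^1-T^2)_+(t)&\le e^{Kt}P_t(T^1-T^2)_+(0),\label{comp1}\\
(T^2-T^1)(t)&\ge e^{-Kt}P_t(T^2-T^1)(0)\qquad\text{if }T^2(0)\ge T^1(0).\label{comp2}
\end{align}
The first inequality remains true if the source term in the equation for $T^1$ is at most $\mu f(T^1)$. We will often apply it with $T^2$ a constant in $[0,\theta_0]$.

\subsection{Heat conduction in the boundary layer}

For a smooth function $V$ we have $\cL[V(\eps\psi)]=\nu V''(\eps\psi)$, where $\nu=\eps^2|\nabla\psi|^2$. The next lemma says that $\nu$ acts on solutions as a mass on the boundary of the cell.

\begin{lemma}\label{lem-layer}
As $A\to\infty$, uniformly in $v\in H^1(\cC)$,
\[
\Big|\int_\cC\nu v-\pi^2\kappa\,\tilde v(0)\Big|\le o(1)\|v\|_* .
\]
\end{lemma}

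\begin{proof}
By (\ref{kappa}), $\int_\cC\nu\to\pi^2\kappa$, and in particular $\|\nabla\psi\|\le CA^{1/4}$. It suffices to show that $\int_\cC\nu|v-\tilde v(0)|\le o(1)\|v\|_*$.

Lemma \ref{lem-flow} gives $\|\Delta\psi\|=A\|u\cdot\nabla\psi\|\le CA^{3/4}$. The periodic function $\chi=\psi-x$ is bounded by $\pi$, so the Gagliardo--Nirenberg inequality yields
\[
\|\nabla\chi\|_{L^4}^2\le C\|\chi\|_\infty\|\Delta\chi\|\le CA^{3/4}.
\]
Thus $\|\nu\|\le CA^{1/4}$. Testing $\cL\psi=0$ with $\eta(h)^2\psi$, where $\eta$ vanishes near $0$, gives $\int_{h>\delta}\nu\le C_\delta A^{-1/2}$ for $0<\delta<1/2$. By interpolation, $\|\nu\|_{L^{4/3}(h>\delta)}\le C_\delta A^{-1/8}$.

On $\{h>\delta\}$ we use this bound and the embedding $H^1\subset L^4$. On $\{h<\delta\}$ we write $v-\tilde v(0)=(v-\tilde v)+(\tilde v-\tilde v(0))$ and apply (\ref{osc}) and (\ref{holder}). Altogether,
\[
\int_\cC\nu|v-\tilde v(0)|\le\Big(C_\delta A^{-1/8}+CA^{-1/4}\ln A+C\,m([0,\delta])^{1/2}\Big)\|v\|_* .
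\]
Let $A\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The comb problem as the strong flow limit}

Let $\cH=L^2(\R\times[0,1),dX\,dm)$. Consider the Dirichlet form
\[
\cE(U,U)=\iint p\,U_s^2\,ds\,dX+\kappa\int V'^2\,dX,\qquad V=U(\cdot,0),
\]
defined for $U\in L^2(\R;\cV)$ with $V\in H^1(\R)$. Let $\cA$ be its self-adjoint generator and $P_t=e^{t\cA}$.

This semigroup has a simple representation. Let $Y_t$ be the diffusion on $[0,1)$ with generator $\cB$, reflected at $0$, and let $S_t$ be its semigroup. Normalize its local time $\xi_t$ at $0$ so that
\[
\phi(Y_t)-\int_0^t\cB\phi(Y_r)\,dr-p(0)\phi'(0)\xi_t
\]
is a martingale. The Fourier transform in $X$ turns $\cE$ into the forms $\int p|\phi'|^2ds+\kappa\omega^2|\phi(0)|^2$. Their semigroups are $\IE_s[e^{-\kappa\omega^2\xi_t}\phi(Y_t)]$. Hence
\begin{equation}\label{rep}
P_tg(X,s)=\IE_s\,g(X+\beta_{2\kappa\xi_t},Y_t),
\end{equation}
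where $\beta$ is an independent standard Brownian motion. We use (\ref{rep}) to define $P_tg$ at every point. A solution of (\ref{comb}) means the unique bounded Borel solution of (\ref{duhamel}) with this semigroup.

We record two estimates. Take $\phi$ with $\cB\phi=-1$. By (\ref{hardy}), $\phi'$ is bounded and $p(0)\phi'(0)=1$. The corresponding martingale has quadratic variation at most $Ct$, so
\begin{equation}\label{lln}
\sup_s\IE_s(\xi_t-t)^2\le C(1+t).
\end{equation}
Next, the Nash inequality on $\cC$ applies to functions in $\cV$, so $S_t$ is bounded from $L^1(m)$ to $L^\infty$ for $t\ge1$. Therefore
\begin{equation}\label{ultra}
\sup P_tg\le C\|\bar g\|_{L^1(m)}\qquad\text{if }t\ge1\text{ and }0\le g(X,s)\le\bar g(s).
\end{equation}

We now restrict (\ref{scaled}) to functions that are even in $y$. We regard them as functions on $\Sigma=\R\times(0,\pi)$ with Neumann conditions, and set $\|w\|_A^2=(\eps/\pi)\int_\Sigma w^2$. Let $\cC_k=\cC+(k\pi,0)$. For $U\in\cH$, let $U_k(s)$ be the average of $U(\cdot,s)$ over $[\eps k\pi,\eps(k+1)\pi]$, and define $JU=U_k(|h|)$ on $\cC_k$. Then $\|JU\|_A\le\|U\|_\cH$. By reflection, Lemmas \ref{lem-stream} and \ref{lem-layer} hold in each $\cC_k$, with $|h|$ in place of $h$.

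\begin{proposition}\label{prop-limit}
Let $U$ solve (\ref{comb}) with $U(0)\in\cH$, and let $T$ solve (\ref{scaled}), both with values in $[0,1]$. If $\|T(0)-JU(0)\|_A\to0$ as $A\to\infty$, then $\|T(t)-JU(t)\|_A\to0$ for every $t>0$.
\end{proposition}

\begin{proof}
The main step is to prove that
\begin{equation}\label{resolvent}
\|(1-\cL)^{-1}Jg-J(1-\cA)^{-1}g\|_A\to0\qquad\text{for }g\in C_c^\infty(\R\times(0,1)).
\end{equation}
The function $W=(1-\cA)^{-1}g$ solves
\[
W-\cB W=g,\qquad \kappa V''+p(0)W_s(\cdot,0)=0,\qquad V=W(\cdot,0).
\]
Explicitly, $W=V(X)e_1(s)+R_0g$. Here $R_0$ is the inverse of $1-\cB$ with the Dirichlet condition at $0$, $e_1=1-R_01$, and
\[
-\kappa V''+V\int e_1\,dm=\int ge_1\,dm .
\]
So $V$ is smooth, and $V$, its derivatives and $\sup_s|\cB W|$ decay exponentially in $X$. Put $\Theta=W-V$ and
\[
w^0=V(\eps\psi)+\Theta_k(|h|)\quad\text{on }\cC_k .
\]
Since $\Theta_k(0)=0$, we have $w^0\in H^1(\Sigma)$. Since $|\psi-x|\le\pi$, we have $\|w^0-JW\|_A\to0$.

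Let $a(w,v)=\int_\Sigma(wv+\nabla w\cdot\nabla v+Av\,u\cdot\nabla w)$. We use (\ref{parts}) in each cell, together with the relations
\[
V_k+\Theta_k-\cB\Theta_k=g_k,\qquad 8\Theta_k'(0)=-\pi^2\kappa(V'')_k .
\]
For $v\in H^1(\Sigma)$ this gives
\[
\begin{split}
a(w^0,v)-\int_\Sigma vJg=\sum_k\Big[&\int_{\cC_k}\big(V(\eps\psi)-V_k\big)v
+\int_{\cC_k}(\cB\Theta_k+2|h|\Theta_k')(v-\tilde v)\\
&+\pi^2\kappa(V'')_k\,\tilde v(0)-\int_{\cC_k}\nu V''(\eps\psi)v\Big],
\end{split}
\]
where $\tilde v$ is computed in $\cC_k$. On $\cC_k$ the differences $V(\eps\psi)-V_k$ and $V''(\eps\psi)-(V'')_k$ are $O(\eps e^{-c\eps|k|})$. We estimate the second integral by (\ref{hardy}) and (\ref{osc}). We estimate the last two terms by Lemma \ref{lem-layer}, applied to $v$ and to $|v|$. The result is
\begin{equation}\label{residual}
\Big|a(w^0,v)-\int_\Sigma vJg\Big|\le o(1)\sum_ke^{-c\eps|k|}\|v\|_{*,\cC_k}
\le o(\eps^{-1/2})\Big(\sum_k\|v\|_{*,\cC_k}^2\Big)^{1/2}.
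\end{equation}

Let $d=(1-\cL)^{-1}Jg-w^0$, and let $v$ solve the adjoint problem $v-\Delta v-Au\cdot\nabla v=d$ with Neumann conditions. The energy identity and Lemma \ref{lem-flow} give $\sum_k\|v\|_{*,\cC_k}^2\le C\|d\|^2$. Since
\[
\|d\|^2=a(d,v)=\int_\Sigma vJg-a(w^0,v),
\]
(\ref{residual}) yields $\|d\|=o(\eps^{-1/2})$, that is, $\|d\|_A\to0$. This proves (\ref{resolvent}).

The semigroups $P^A_t$ and $P_t$ are contractions, and the functions $g$ in (\ref{resolvent}) are dense in $\cH$. By the Trotter--Kato theorem \cite[Chapter 1, Theorem 6.1]{EK}, convergence of the resolvents implies that $\|P^A_tJg-JP_tg\|_A\to0$ for every $g\in\cH$, locally uniformly in $t$. Also, $\|f(Jg)-Jf(g)\|_A\to0$, because the averages of an $L^2$ function over shrinking intervals converge to it in $L^2$. We now subtract the equations (\ref{duhamel}) for $T$ and $U$, and conclude by dominated convergence and Gronwall's lemma.
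\end{proof}

\subsection{Extinction and spreading on the comb}

For $0<\alpha\le1$, let $U^{\alpha,\lambda}$ be the solution of (\ref{comb}) with the data $\alpha\one_{\{|X|\le\lambda\}}$, so that $U^\lambda=U^{1,\lambda}$. By (\ref{rep}) and the monotonicity of $N$, this solution is even in $X$ and nonincreasing in $|X|$. It also increases with $\lambda$. A solution that dies stays below $\theta_0$, so $\lambda_-\le\lambda_+$.

For these solutions, convergence $U(t_n)\to1$ in $L^2_{\rm loc}$ already implies spreading. Indeed, fix $R'>R$. By monotonicity in $|X|$, the functions $g_n=1-U(t_n,R',\cdot)$ tend to zero in $L^1(m)$, and $1-U(t_n)\le g_n+\one_{\{|X|>R'\}}$. By (\ref{rep})--(\ref{ultra}), for $|X|\le R$ we get
\[
1-U(t_n+1)\le P_1(1-U(t_n))\le C\|g_n\|_{L^1(m)}+C(R'-R)^{-2}.
\]
It remains to let $n\to\infty$ and then $R'\to\infty$.

Problem (\ref{comb}) is the gradient flow in $\cH$ of the energy
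\[
E(w)=\tfrac12\cE(w,w)-\mu\iint F(w)\,dm\,dX .
\]
Since $\cA$ is self-adjoint, a solution with data in $\cH$ lies in the domain of $\cE$ for all $t>0$. It satisfies $U_t=\cA U+\mu f(U)$ in $\cH$ for almost every $t$, and $\frac d{dt}E(U)=-\|U_t\|_\cH^2$. Times at which we evaluate $U_t$ are always taken among those where the equation holds.

\begin{lemma}\label{lem-flat}
Let $U$ be a solution with data in $\cH$ and values in $[0,1]$. If $U_t(t_n)\to0$ in $L^1_{\rm loc}$, then a subsequence of $U(t_n)$ converges in $L^2_{\rm loc}$ to a constant in $[0,\theta_0]\cup\{1\}$.
\end{lemma}

\begin{proof}
Let $\eta(X)$ be a cutoff that equals one on $[-R,R]$ and has $\int\eta'^2\le C/R$. Testing the equation with $\eta^2(1-U)$ gives
\[
\begin{split}
\iint\eta^2pU_s^2\,ds\,dX+\frac\kappa2\int\eta^2V'^2\,dX&+\mu\iint\eta^2(1-U)f(U)\,dm\,dX\\
&\le\iint\eta^2|U_t|\,dm\,dX+\frac CR .
\end{split}
\]
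Let $n\to\infty$ and then $R\to\infty$. The three integrals on the left, taken over any bounded range of $X$, tend to zero. By the Poincar\'e inequality, $U(t_n)-V(t_n,0)\to0$ in $L^2_{\rm loc}$. The third integral then shows that every limit point of $V(t_n,0)$ is a zero of $f$.
\end{proof}

We call $w$ a \emph{stationary sub-solution} if it lies in the domain of $\cE$ and $\cE(w,\zeta)\le\langle\mu f(w),\zeta\rangle$ for all $\zeta\ge0$ in that domain. Negative energy was used as a criterion for propagation, in a setting without a flow, in \cite{MZ}.

\begin{lemma}\label{lem-energy}
Suppose that $U^{\alpha,\lambda}(t_0)\ge w\ge0$, where $w$ is in the domain of $\cE$. If $w$ is a nonzero stationary sub-solution, or if $E(w)<0$, then $U^{\alpha,\lambda}$ spreads.
\end{lemma}

\begin{proof}
Let $w$ be a nonzero stationary sub-solution. It exceeds $\theta_0$ on a set of positive measure, since otherwise $\cE(w,w)\le0$. The solution $W$ with the data $w$ is nondecreasing in time and bounded by one. Hence $\|W_t\|_{L^1(|X|\le R)}$ is integrable in time for each $R$, and $W_t(t_n)\to0$ in $L^1_{\rm loc}$ for some $t_n\to\infty$. The constant in Lemma \ref{lem-flat} is at least $w$, so it equals one. Since $U^{\alpha,\lambda}(t_0+t)\ge W(t)$, the claim follows.

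Now let $E(w)<0$. Put $w_0=w$, and let $w_{n+1}$ minimize the convex functional
\[
Q_n(v)=\tfrac12\cE(v,v)+\tfrac K2\|v-K^{-1}N(w_n)\|_\cH^2
\]
over $v\le w_n$. Taking the positive part does not increase $Q_n$, so $w_{n+1}\ge0$. As $\mu f$ is $K$-Lipschitz, we have $E(v)-E(w_n)\le Q_n(v)-Q_n(w_n)$, and so $E(w_{n+1})\le E(w_n)$. The variational inequality reads
\[
\cE(w_{n+1},\zeta)\le\langle K(w_n-w_{n+1})+\mu f(w_n),\zeta\rangle\qquad(\zeta\ge0).
\]
The sequence $w_n$ decreases, so it converges in $\cH$, and it is bounded in the form norm. Its limit is a stationary sub-solution below $w$ with negative energy. The first case applies to it.
\end{proof}

Let $\theta_0<\alpha\le1$, and let $\eta$ be a fixed cutoff supported in $[-1,1]$ and equal to one near $0$. Then $E(\alpha\eta(X/\lambda))\le C/\lambda-c\mu\lambda F(\alpha)$. So there is $\Lambda_\alpha$, independent of $\mu$, such that
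\begin{equation}\label{wide}
U^{\alpha,\lambda}\ \text{ spreads if }\ \lambda\sqrt\mu\ge\Lambda_\alpha .
\end{equation}
In particular, $\lambda_+<\infty$. The next lemma is the only place where we use that the cells are subcritical.

\begin{lemma}\label{lem-dies}
If $\mu<\mu_*$, then $\lambda_->0$.
\end{lemma}

\begin{proof}
As $\lambda\downarrow0$, the solutions $U^\lambda$ decrease pointwise to the solution with the data $\one_{\{X=0\}}$. Up to an event of probability zero, $\xi_t>0$ exactly when $Y$ has reached $0$ before time $t$, and on this event $\beta_{2\kappa\xi_t}$ has no atoms. By (\ref{rep}), the limit solution is therefore $\one_{\{X=0\}}\varphi(t,s)$, where
\[
\varphi_t=\cB\varphi+\mu f(\varphi),\qquad\varphi(t,0)=0,\qquad\varphi(0,s)=1 .
\]
The function $\varphi$ decreases in time to a solution of (\ref{cell}), which is zero because $\mu<\mu_*$. So we can make $\|U^\lambda(t,0,\cdot)\|_{L^1(m)}$ as small as we like by taking first $t$ large and then $\lambda$ small. By (\ref{comp1}) and (\ref{ultra}),
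\[
\sup U^\lambda(t+1)\le Ce^K\|U^\lambda(t,0,\cdot)\|_{L^1(m)}<\theta_0
\]
for such $t$ and $\lambda$.
\end{proof}

The comparison of ratios in the second half of the next proof is modeled on that in \cite{Z06}.

\begin{lemma}\label{lem-sharp}
If $\mu<\mu_*$ and (\ref{H}) holds, then $\lambda_-=\lambda_+$.
\end{lemma}

\begin{proof}
Let $0<\lambda_1<\lambda_2<\lambda_3$, and suppose that $U^{\lambda_3}$ does not spread. We must show that $U^{\lambda_1}$ dies. We first prove that
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\,\sup U^{\lambda_2}(t)\le\theta_0 .
\end{equation}
By Lemma \ref{lem-energy}, $E(U^{\lambda_3}(t))\ge0$ for all $t>0$. Hence $\int_1^\infty\|U_t^{\lambda_3}\|_\cH^2\,dt<\infty$. Given $t_n\to\infty$, choose $r_n\in[t_n-2,t_n-1]$ with $\|U_t^{\lambda_3}(r_n)\|_\cH\to0$. The constant in Lemma \ref{lem-flat} cannot equal one, so $(U^{\lambda_3}(r_n)-\theta_0)_+\to0$ in $L^2_{\rm loc}$. Comparison of translates gives
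\[
\sup_{X'}U^{\lambda_2}(t,X',s)=U^{\lambda_2}(t,0,s)\le U^{\lambda_3}(t,X,s)\qquad\text{for }|X|\le\lambda_3-\lambda_2 .
\]
Therefore $\sup_X(U^{\lambda_2}(r_n)-\theta_0)_+\to0$ in $L^1(m)$. Now (\ref{comp1}) and (\ref{ultra}) give $\sup(U^{\lambda_2}(t_n)-\theta_0)_+\to0$, which proves (\ref{limsup}).

By (\ref{limsup}) and (\ref{lln}), we can choose $t_0$ so that $U^{\lambda_2}\le\theta_0+\delta_0/2$ for $t\ge t_0$, and so that $\xi_{t_0}\in[t_0/2,2t_0]$ with probability at least $1/2$ for every starting point. By (\ref{comp1}) and (\ref{comp2}),
\[
U^{\lambda_1}(t_0)\le e^{Kt_0}P_{t_0}\one_{\{|X|\le\lambda_1\}},\qquad
(U^{\lambda_2}-U^{\lambda_1})(t_0)\ge e^{-Kt_0}P_{t_0}\one_{\{\lambda_1<|X|\le\lambda_2\}} .
\]
For $|X|\le\lambda_2$, the last expression has a positive lower bound by (\ref{rep}) and the choice of $t_0$. For $|X|>\lambda_2$, the monotonicity of the Gaussian density gives
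\[
P_{t_0}\one_{\{\lambda_1<|X|\le\lambda_2\}}\ge\frac{\lambda_2-\lambda_1}{2\lambda_1}\,P_{t_0}\one_{\{|X|\le\lambda_1\}} .
\]
Hence $U^{\lambda_2}(t_0)\ge(1+b)U^{\lambda_1}(t_0)$ for some $b>0$. We may take $b$ so small that $(1+b)(\theta_0+\delta_0/2)\le\theta_0+\delta_0$. Then (\ref{H}) gives
\[
(1+b)f(U^{\lambda_1})\le f\big((1+b)U^{\lambda_1}\big)\qquad\text{for }t\ge t_0 .
\]
By (\ref{comp1}), $(1+b)U^{\lambda_1}\le U^{\lambda_2}$ for all $t\ge t_0$. Together with (\ref{limsup}), this shows that $U^{\lambda_1}$ dies.
\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Let $T^{\alpha,\lambda}$ solve (\ref{scaled}) with the data $\alpha\one_{\{|x|\le\lambda/\eps\}}$. Proposition \ref{prop-limit} compares it with $U^{\alpha,\lambda}$ in most cells. By changing $\lambda$ slightly, we can bound the error in all cells by one periodic function.

\begin{lemma}\label{lem-envelope}
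Fix $\alpha,\theta\in(0,1]$ and $\lambda,a,R,t>0$. There are functions $\rho_A\ge0$ on $\IT^2$, with $\|\rho_A\|_{L^2(\IT^2)}\to0$ as $A\to\infty$, for which the following hold.

{\rm(a)} If $U^{\alpha,\lambda+a}(t)\le\theta$, then $T^{\alpha,\lambda}(t)\le\theta+\rho_A$.

{\rm(b)} If $U^{\alpha,\lambda}(t)\ge\theta$ for $|X|\le R+2a$, then $T^{\alpha,\lambda+a}(t)\ge\theta-\rho_A$ for $|x|\le R/\eps$.
\end{lemma}

\begin{proof}
There are $n\ge a/(2\pi\eps)$ integers $j$ with $2\pi\eps|j|\le a$. For each of them, the comparison principle gives
\[
T^{\alpha,\lambda}(t,x,y)\le T^{\alpha,\lambda+a}(t,x+2\pi j,y).
\]
In case (a) let $q=(T^{\alpha,\lambda+a}(t)-\theta)_+$. In case (b) let $q=(\theta-T^{\alpha,\lambda}(t))_+\one_{\{|x|\le(R+a)/\eps\}}$. In both cases $\|q\|_A\to0$ by Proposition \ref{prop-limit}. The quantity to be estimated at $(x,y)$ is at most $q(x+2\pi j,y)$ for each of the $n$ integers. So it is at most
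\[
\rho_A(x,y)=\Big(\frac1n\sum_{j\in\mathbb Z}q(x+2\pi j,y)^2\Big)^{1/2}.
\]
This function is periodic, and $\|\rho_A\|_{L^2(\IT^2)}^2=n^{-1}\int_Dq^2\le Ca^{-1}\|q\|_A^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The statements about $\lambda_\pm$ are contained in (\ref{wide}) and Lemmas \ref{lem-dies} and \ref{lem-sharp}. By comparison, it suffices to prove (i) and (ii) for $T=T^{1,\lambda}$.

Let $\lambda<\lambda_-$. Choose $a$ and $t_0$ with $\theta=\sup U^{\lambda+a}(t_0)<\theta_0$. Lemma \ref{lem-envelope}(a), (\ref{comp1}) and Lemma \ref{lem-nash} give
\[
T(t_0+1)\le\theta+e^KP^A_1\rho_A\le\theta+Ce^K\|\rho_A\|_{L^2(\IT^2)}<\theta_0
\]
for large $A$. After this time the reaction vanishes. Since $T(t_0+1)$ is integrable, $T\to0$ uniformly by Lemma \ref{lem-nash}. This proves (i).

Let $\lambda>\lambda_+$, and fix $\theta_0<\theta_1<\theta_2<1$. By (\ref{wide}), there is $\Lambda$ such that $U^{\theta_1,\Lambda/2}$ spreads. The solution $U^{\lambda-a}$ also spreads for small $a$. Apply Lemma \ref{lem-envelope}(b) to both, and let $\rho$ be the sum of the two error functions. We obtain times $t_0$ and $t_1\ge1$, independent of $A$, such that
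\begin{equation}\label{start}
T(t_0)\ge\theta_1-\rho\ \text{ for }|x|\le\Lambda/\eps,\qquad
T^{\theta_1,\Lambda}(t_1)\ge\theta_2-\rho\ \text{ for }|x|\le2\Lambda/\eps .
\end{equation}
Fix any $A$ so large that $\Lambda/\eps\ge2\pi$ and
\[
Ce^{Kt_1}\|\rho\|_{L^2(\IT^2)}<\min(\theta_2-\theta_1,\theta_1-\theta_0),
\]
with $C$ from Lemma \ref{lem-nash}.

Suppose that $T(t)\ge\theta_1-\rho$ for $|x-2\pi j|\le\Lambda/\eps$, where $j\in\mathbb Z$. Compare $T(t+\cdot)$ with the translate of $T^{\theta_1,\Lambda}$ by $2\pi j$. By (\ref{comp1}) and (\ref{start}),
\[
T(t+t_1)\ge\theta_2-\rho-e^{Kt_1}P^A_{t_1}\rho\ge\theta_1-\rho\qquad\text{for }|x-2\pi j|\le2\Lambda/\eps .
\]
So the assumption holds at time $t+t_1$ for each of $j-1$, $j$ and $j+1$. By induction, $T(t_0+nt_1)\ge\theta_1-\rho$ for $|x|\le2\pi n$.

Let $\bar T$ be the periodic solution with the data $(\theta_1-\rho)_+$. Then $\bar T(1)\ge\theta_1-P^A_1\rho$, which is uniformly larger than $\theta_0$. Hence $\bar T\to1$ uniformly. The solutions with the data $(\theta_1-\rho)_+\one_{\{|x|\le2\pi n\}}$ lie below $T(t_0+nt_1+\cdot)$. As $n\to\infty$ they converge to $\bar T$, uniformly on compact subsets of $(0,\infty)\times D$. Applying this on a late time interval of length $t_1$, we see that $T\to1$ locally uniformly. This proves (ii).

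Finally, return to the original variables, and let $L_0$ be large. If $\lambda<\lambda_-$, then (i) gives quenching for every $A\ge L_0^4/(\lambda^4l^5)$. If $\lambda>\lambda_+$, then (ii) shows that quenching fails at $A=L_0^4/(\lambda^4l^5)$. These are the stated bounds on $A_0(L_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\alpha\in(\theta_0,1)$ and $\lambda>0$. When $\mu=\mu_*$, the function $\one_{\{|X|\le\lambda\}}\Phi(s)$ is a stationary sub-solution, because $\Phi(0)=0$ and $\Phi'(0)\ge0$. By Lemma \ref{lem-energy}, $U^\lambda$ spreads. So at some time it exceeds $(1+\alpha)/2$ on $|X|\le2\Lambda_\alpha/\sqrt{\mu_*}$. At a fixed time, solutions depend continuously on $\mu$ in the supremum norm. By (\ref{wide}), $U^\lambda$ therefore spreads for all $\mu$ close to $\mu_*$. This proves the first claim.

Condition (\ref{H}) implies that $f$ is nondecreasing near $\theta_0$. By \cite[Theorem 1]{Z06}, the solution of $v_t=v_{XX}+f(v)$ with the data $\one_{[-L,L]}$ tends to zero uniformly if $L<L_*$, and to one locally uniformly if $L>L_*$. Put $\lambda=L\sqrt{\kappa/\mu}$ and
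\[
\hat U(t,X,s)=U^\lambda\big(t/\mu,\,X\sqrt{\kappa/\mu},\,s\big).
\]
Then $\hat U$ solves (\ref{duhamel}) with the reaction $f$ and the semigroup
\[
\hat P_tg=\IE_s\,g(X+\beta_{2\mu\xi_{t/\mu}},Y_{t/\mu}).
\]
By (\ref{lln}), $\mu\xi_{t/\mu}\to t$ in probability as $\mu\to0$, uniformly in $s$. Thus for each $t>0$ we have $\|\hat P_tg-e^{t\partial_X^2}g\|_\infty\to0$, uniformly over functions $g=g(X)$ with $|g|\le1$. Dominated convergence and Gronwall's lemma give $\|\hat U(t)-v(t)\|_\infty\to0$ for each $t>0$. Hence, for small $\mu$, the solution $U^\lambda$ dies if $L<L_*$, and by (\ref{wide}) it spreads if $L>L_*$.
\end{proof}

\end{document}
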